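\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\of}{\mathfrak{o}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On triples of sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for any three distinct integers $h_1,h_2,h_3$ there are at least $x^{2/3-o(1)}$ positive integers $n\le x$ such that $n+h_1$, $n+h_2$ and $n+h_3$ are all sums of two squares. The previous best exponent was $82/139=0.5899\ldots$, and the conjectured exponent is $1$. The main step is an essentially sharp lower bound for the number of $\ell\le X$ for which $(\ell^2-D)/q$ is a sum of two squares, uniform in $q\le X^{1/2-\eta}$ and $1\le D\le q^2$.
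\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study how often three integers at prescribed distances are simultaneously sums of two squares. Let $\cB=\{u^2+v^2:u,v\in\Z\}$, and for a finite set $\cH\subset\Z$ put
\[
B_{\cH}(x):=\#\{1\le n\le x:\ n+h\in\cB\text{ for all }h\in\cH\}.
\]

Littlewood asked whether $B_{\cH}(x)$ is unbounded for every set $\cH$ of three integers, and Hooley \cite{Hooley2} proved that it is. For such a set, a conjecture of Freiberg, Kurlberg and Rosenzweig \cite{FKR} predicts that $B_{\cH}(x)$ is asymptotic to a positive multiple of $x(\log x)^{-3/2}$. Sieve methods give an upper bound of this order \cite{CD,Nowak}, but for the lower bound even the power of $x$ is not known. Elementary constructions give $x^{1/2-\eps}$, see \cite[Section 4]{Freiberg}. The record is due to Iyer and Claude \cite{IC}, who obtain $B_{\cH}(x)\gg x^{1/2+\delta}$ for every $\delta<25/278=0.0899\ldots$. We quote their result, and the description of its proof below, from Freiberg \cite{Freiberg}. Our main theorem allows every $\delta<1/6$.

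\begin{theorem}\label{thm:main}
Let $\cH$ be a set of three distinct integers and let $\eps>0$. Then for all $x$ sufficiently large in terms of $\cH$ and $\eps$ we have
\[
B_{\cH}(x)\ge x^{2/3-\eps}.
\]
\end{theorem}

In particular, there are at least $x^{2/3-o(1)}$ triples of consecutive sums of two squares up to $x$. The theorem is unconditional, although the threshold for $x$ is ineffective because we use Siegel's bound for class numbers. It falls short of the conjectured exponent $1$, which remains open.

\subsection{A uniform estimate for quadratic polynomials}
An algebraic identity takes care of two of the three shifts. What remains is to find sums of two squares among the values of a quadratic polynomial with a large leading coefficient. This is the purpose of the next theorem. The parameter $\kappa$ only serves to handle the prime $2$, and the reader may take $\kappa=1$ at first.

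\begin{theorem}\label{thm:uniform}
Let $\eta,\eps>0$ and let $X$ be sufficiently large in terms of $\eta$ and $\eps$. Let $q\le X^{1/2-\eta}$ be a square-free positive integer whose prime factors are all $\equiv1\pmod 4$. Let $1\le D\le q^2$ be an integer which is coprime to $q$ and a square modulo $q$. Let $\kappa\in\{1,2\}$, and if $\kappa=2$ suppose that $D\equiv2\pmod4$. Then the set
\[
\cL:=\{1\le \ell\le X:\ \ell^2-D=\kappa qm\text{ for some }m\in\cB\}
\]
has at least $X^{1-\eps}/q$ elements.
\end{theorem}

The set $\cL$ lies in at most $2^{\omega(q)}$ residue classes modulo $q$, so the bound is sharp apart from the factor $X^{-\eps}$. The range of $q$ does not depend on the size of possible exceptional eigenvalues. We use Selberg's bound $\lambda_1\ge3/16$, and any uniform spectral gap would do equally well.

\subsection{Outline of the proof}
In this sketch we take $\cH=\{-1,0,1\}$ and ignore factors $x^{o(1)}$. Let $p_1\neq p_2$ be primes $\equiv 1\pmod 4$ of about the same size, and set
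\[
q=p_1p_2,\qquad D=q-\Bigl(\frac{p_1-p_2}2\Bigr)^2>0.
\]
If $\ell^2-D=q(n-1)$, then
\[
qn=\ell^2+\Bigl(\frac{p_1-p_2}2\Bigr)^2\quad\text{and}\quad q(n+1)=\ell^2+\Bigl(\frac{p_1+p_2}2\Bigr)^2,
\]
so that $n$ and $n+1$ lie in $\cB$ automatically. There are about $Q$ moduli $q$ of size $Q$. For $X$ slightly larger than $Q^2$, Theorem \ref{thm:uniform} supplies each of them with about $Q$ values of $\ell\le X$ for which also $n-1\in\cB$. This gives $Q^2$ triples of size $X^2/Q\approx Q^3$, and they turn out to be essentially distinct.

Hooley's proof \cite{Hooley2} already rests on representations by indefinite ternary quadratic forms, here $\ell^2-q(u^2+v^2)$. Iyer and Claude \cite{IC} likewise treat two shifts by an identity and let the third run over the values of quadratic polynomials. They count these values by the method of Duke, Friedlander and Iwaniec, together with spectral large sieve inequalities and the Kim--Sarnak bound.

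We need neither Kloosterman sums nor the large sieve. Because $D>0$, our ternary problem is a count of points in a hyperbolic disc. As in \cite{DFI}, symmetric matrices of determinant $D$ with a congruence condition modulo $q$ give about $D^{1/2}$ Heegner points on a modular curve of area about $q$. Since $q$ is a sum of two squares, the same curve also carries such a point $\of$ of determinant $1$. A Heegner point at distance $\rho$ from $\of$ yields a suitable integer $\ell=D^{1/2}\cosh\rho$.

To count these points we split the radius of the disc into three parts and apply the Cauchy--Schwarz inequality, so that the spectral gap enters only through the middle part. The outer parts lead to two counts of close pairs of points. This step, Proposition \ref{prop:bilinear}, is a simple radial variant of an inequality of Grimmelt and Merikoski \cite[Theorem 8.1]{GM1}, which they apply to Heegner points in \cite{GM2}. The principle of offsetting exceptional eigenvalues by lattice point counts goes back to Sarnak and Xue \cite{SX}.

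In \cite{GM2} the close pairs are counted for a fixed determinant, on average over the level. No such average is available here, since $D$ changes with $q$. We instead count them for each level separately, using the bound of Venkov and Pall that underlies Linnik's basic lemma. For a related combination of that lemma with a spectral gap, see Ellenberg, Michel and Venkatesh \cite{EMV}.

The outcome is that the disc of area $q$ about $\of$ covers a proportion $q^{-o(1)}$ of the curve, and so do the discs of area $qD^{-1/2}$ about the Heegner points. By the spectral gap, two such sets are joined by many short paths. Hence solutions appear as soon as
\[
\ell\approx D^{1/2}\cdot q\cdot qD^{-1/2}=q^2.
\]
Smaller discs have too little area to cover the curve, and this is why the argument stops at the exponent $2/3$.

\subsection{Notations}
Implied constants may depend on $\eps$ and $\eta$, and in Section \ref{sec:main} also on $\cH$. We write $\omega(q)$ for the number of prime factors of $q$ and $r(n)$ for the number of $(u,v)\in\Z^2$ with $u^2+v^2=n$. We use the divisor bound freely, including $2^{\omega(q)}\ll q^\eps$ and $r(n)\ll(1+n)^\eps$ for $n\geq 0$. The description of $\cB$ by prime factorisations shows that
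\begin{equation}\label{eq:cancel}
a\in\cB\setminus\{0\},\quad n\in\Z,\quad an\in\cB\quad\Longrightarrow\quad n\in\cB.
\end{equation}

The upper half-plane is denoted by $\HH$, the hyperbolic distance by $\rho(z,w)$, and the invariant measure by $d\mu=y^{-2}\,dx\,dy$. The groups $\Gamma_0(q)$ and $\Gamma(q)$ consist of the matrices in $\SL_2(\Z)$ that are upper triangular modulo $q$ and congruent to the identity modulo $q$, respectively.

\section{Spectral input}

For $Z\ge3$ let $k_Z(z,w)$ be the indicator function of $\rho(z,w)\le\log Z$. The area of a disc of radius $\log Z$ is
\[
v(Z)=\pi(Z-1)^2/Z\asymp Z.
\]
The convolution of two kernels is $(k*k')(z,w)=\int_\HH k(z,z')k'(z',w)\,d\mu(z')$. Invariance under the maps $z\mapsto az+b$ gives
\begin{equation}\label{eq:eigen}
\int_\HH k_Z(z,w)(\Im w)^s\,d\mu(w)=\widehat k_Z(s)(\Im z)^s,\qquad \widehat k_Z(s):=\int_\HH k_Z(i,w)(\Im w)^s\,d\mu(w).
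\end{equation}

\begin{lemma}\label{le:disc}
For $\Re s\ge1/2$ we have $|\widehat k_Z(s)|\le 6Z^{\Re s}\log Z$. Moreover, if $K=k_{Z_1}*\cdots*k_{Z_m}$ with $m\in\{2,3\}$ and $Z=Z_1\cdots Z_m$, then
\begin{equation}\label{eq:conv}
0\le K(z,w)\ll Z^{1/2}(\log Z)^2e^{-\rho(z,w)/2}\,\mathbf 1\{\rho(z,w)\le\log Z\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\cosh\rho(i,x+iy)=(x^2+y^2+1)/(2y)$. Thus $k_Z(i,x+iy)\neq0$ implies $Z^{-1}\le y\le Z$ and $x^2\le2Zy$, and
\[
|\widehat k_Z(s)|\le2\sqrt{2Z}\int_{1/Z}^Zy^{\Re s-1/2}\,\frac{dy}y\le6Z^{\Re s}\log Z.
\]

The support condition in \eqref{eq:conv} follows from the triangle inequality. Since $K$ is invariant under isometries, for the upper bound we may take $w=i$ and $z=ie^{-\rho}$ with $\rho\ge0$. For all $z'\in\HH$ we have $k_{Z_m}(z',i)\le Z_m^{1/2}(\Im z')^{1/2}$. Applying \eqref{eq:eigen} to the remaining factors, we get
\[
K(z,i)\le Z_m^{1/2}e^{-\rho/2}\prod_{j<m}\widehat k_{Z_j}(1/2),
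\]
and \eqref{eq:conv} follows from the first claim.
\end{proof}

Let $\Gamma\subset\SL_2(\Z)$ be a congruence subgroup acting freely on $\HH$, and let $V$ be the area of $\Gamma\backslash\HH$. If $\cA\subset\HH$ is a finite union of $\Gamma$-orbits, we measure its close pairs by
\[
\cE(\cA,Z):=\sum_{(z,z')\in\Gamma\backslash(\cA\times\cA)}(k_Z*k_Z)(z,z'),
\]
where $\Gamma$ acts diagonally. The terms are non-negative, so enlarging $\cA$ cannot decrease $\cE(\cA,Z)$.

\begin{proposition}\label{prop:bilinear}
Let $\cA_1,\cA_2\subset\HH$ be unions of $N_1$ and $N_2$ orbits of $\Gamma$, respectively. Let $Z_0,Z_1,Z_2\ge3$ and $K=k_{Z_1}*k_{Z_0}*k_{Z_2}$. Then, with an absolute implied constant,
\begin{align*}
\sum_{(z_1,z_2)\in\Gamma\backslash(\cA_1\times\cA_2)}K(z_1,z_2)={}&\frac{v(Z_0)v(Z_1)v(Z_2)N_1N_2}{V}\\
&+O\Bigl(Z_0^{3/4}(\log Z_0)\sqrt{\cE(\cA_1,Z_1)\,\cE(\cA_2,Z_2)}\Bigr).
\end{align*}
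\end{proposition}

\begin{proof}
The functions $F_j(z)=\sum_{w\in\cA_j}k_{Z_j}(z,w)$ are bounded and compactly supported on $\Gamma\backslash\HH$. Let $T$ be the self-adjoint operator on $L^2(\Gamma\backslash\HH)$ given by $TF(z)=\int_\HH k_{Z_0}(z,w)F(w)\,d\mu(w)$. Unfolding shows that the sum in the proposition equals $\langle F_1,TF_2\rangle$, and that
\[
\int_{\Gamma\backslash\HH}F_j\,d\mu=N_jv(Z_j),\qquad\|F_j\|_2^2=\cE(\cA_j,Z_j).
\]
Since $T1=v(Z_0)$, the projections of $F_1$ and $F_2$ onto the constants give the main term.

An invariant integral operator multiplies all Laplace eigenfunctions of eigenvalue $s(1-s)$ by one and the same scalar \cite[Chapter 1]{Iwaniec}. This follows by averaging over circles and requires no smoothness of the kernel. By \eqref{eq:eigen}, the scalar for $T$ is $\widehat k_{Z_0}(s)$. By Selberg's theorem \cite{Selberg}, the spectrum of the Laplacian on the orthogonal complement of the constants lies in $[3/16,\infty)$, so there we may take $1/2\le\Re s\le3/4$. The spectral decomposition of $L^2(\Gamma\backslash\HH)$ and Lemma \ref{le:disc} show that $T$ has norm at most $6Z_0^{3/4}\log Z_0$ on this complement. The Cauchy--Schwarz inequality now gives the error term.
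\end{proof}

\section{Parametrisation by Heegner points}\label{sec:para}

In this section $q$, $D$ and $\kappa$ are as in Theorem \ref{thm:uniform}. From now on
\[
\Gamma:=\Gamma_0(q)\cap\Gamma(4).
\]
This group is torsion-free, so it acts freely on $\HH$. It has index $48$ in $\Gamma_0(q)$, and hence
\begin{equation}\label{eq:volume}
V\ll\prod_{p\mid q}(p+1)\ll q^{1+\eps}.
\end{equation}

\subsection{Symmetric matrices}
We abbreviate a symmetric matrix $\gf=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ to $(a,b,c)$ and associate to it the quadratic form $ax^2+2bxy+cy^2$. The group $\SL_2(\R)$ acts by $\gamma\cdot\gf=\gamma\gf\gamma^t$. The lower right entry of $\gamma\cdot\gf$ is the value of the form of $\gf$ at the bottom row of $\gamma$. For $\gf_j=(a_j,b_j,c_j)$ put
\[
[\gf_1,\gf_2]:=a_1c_2+a_2c_1-2b_1b_2,
\]
so that
\begin{equation}\label{eq:polar}
\det(x\gf_1+y\gf_2)=x^2\det\gf_1+xy\,[\gf_1,\gf_2]+y^2\det\gf_2.
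\end{equation}
In particular, the bracket is invariant under the diagonal action of $\SL_2(\R)$.

We identify $\HH$ with the positive definite symmetric matrices of determinant $1$ through $\gamma i\mapsto\gamma\gamma^t$, for $\gamma\in\SL_2(\R)$. This respects the group actions. If $\gf_j$ is positive definite of determinant $D_j$, then
\begin{equation}\label{eq:distance}
[\gf_1,\gf_2]=2\sqrt{D_1D_2}\,\cosh\rho\bigl(D_1^{-1/2}\gf_1,D_2^{-1/2}\gf_2\bigr).
\end{equation}
Indeed, by scaling and invariance it is enough to check this when $\gf_1$ is the identity and $\gf_2$ is diagonal.

For an integer $m\geq1$, let $S_m(q)$ be the set of positive definite integral matrices $(a,b,c)$ with determinant $m$ and $q\mid c$. It is invariant under $\Gamma_0(q)$, and by reduction theory it consists of finitely many $\Gamma$-orbits. If $\gf_j\in S_{D_j}(q)$, then $[\gf_1,\gf_2]\equiv-2b_1b_2$ and $D_j\equiv-b_j^2$ modulo $q$. Therefore
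\begin{equation}\label{eq:congruence}
[\gf_1,\gf_2]^2\equiv4D_1D_2\pmod q.
\end{equation}

\subsection{Sums of two squares}
Write $q=u^2+v^2$. Since $q$ is square-free, $(u,v)$ is the bottom row of some $\sigma\in\SL_2(\Z)$. We define
\[
\of:=\sigma\sigma^t\in S_1(q),\qquad\cW:=\{\gf\in S_D(q):\ [\of,\gf]\equiv0\pmod{2\kappa}\}.
\]
The set $\cW$ is invariant under $\Gamma$, because $\Gamma(4)$ fixes every integral matrix modulo $4$. By the invariance of the bracket,
\begin{equation}\label{eq:trace}
[\of,\gf]=\tr(\sigma^{-1}\cdot\gf).
\end{equation}

\begin{lemma}\label{le:squares}
If $\gf\in\cW$, then $\ell=\frac12[\of,\gf]$ is a positive integer and $\ell^2-D=\kappa qm$ for some $m\in\cB$. Each such $\ell$ arises from at most $r(4\ell^2-4D)$ matrices $\gf\in\cW$.
\end{lemma}

\begin{proof}
Let $\sigma^{-1}\cdot\gf=(a,b,c)$. By \eqref{eq:trace} we have $a+c=2\ell$, so $\ell>0$ and
\[
4(\ell^2-D)=(a-c)^2+(2b)^2.
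\]
The numbers $\ell$, $a-c$ and $2b$ determine $\gf$, which proves the second claim. By \eqref{eq:congruence}, the odd number $q$ divides $\ell^2-D$. If $\kappa=2$, then $\ell$ and $D$ are both even. Thus $\ell^2-D=\kappa qm$ with $m\in\Z$. Both $4\kappa q$ and $4\kappa qm$ lie in $\cB$, so $m\in\cB$ by \eqref{eq:cancel}.
\end{proof}

\begin{lemma}\label{le:orbits}
The number of $\Gamma$-orbits in $\cW$ is $\gg D^{1/2-\eps}$.
\end{lemma}

\begin{proof}
By Siegel's theorem \cite{Siegel} and the class number formula for orders, there are $\gg D^{1/2-\eps}$ classes under $\SL_2(\Z)$ of primitive positive definite forms $ax^2+2bxy+cy^2$ of discriminant $-4D$. It suffices to show that each class meets $\cW$. Let $\gf=(a,b,c)$ represent such a class.

We first find $\tau\in\SL_2(\Z)$ with $\tr(\tau\cdot\gf)\equiv0\pmod{2\kappa}$. By primitivity one of $a,c$ is odd, and we may assume that it is $a$. The lower triangular unipotent matrices act by
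\[
(a,b,c)\mapsto(a,\ b+ta,\ c+2tb+t^2a),\qquad t\in\Z,
\]
so we may also assume that $4\mid b$. The choices $t=0$ and $t=1$ then give the traces $a+c$ and $2a+2b+c$. These have opposite parity, which settles the case $\kappa=1$. If $\kappa=2$, then $ac\equiv D\equiv2\pmod4$, so $c\equiv2\pmod4$ and the second trace is divisible by $4$.

For each prime $p\mid q$ the discriminant $-4D$ is a square modulo $p$, since both $-1$ and $D$ are. Hence the form of $\gf$ has a non-trivial zero modulo $p$. The reduction map $\SL_2(\Z)\to\SL_2(\Z/4q\Z)$ is surjective. So there is $\gamma\in\SL_2(\Z)$ with $\gamma\equiv\sigma\tau\pmod4$ whose bottom row is such a zero for every $p\mid q$. Then $\gamma\cdot\gf\in S_D(q)$, and by \eqref{eq:trace} we have $[\of,\gamma\cdot\gf]\equiv\tr(\tau\cdot\gf)\pmod4$. Thus $\gamma\cdot\gf\in\cW$.
\end{proof}

\section{Upper bounds for close pairs}

We now bound the quantities $\cE$ in Proposition \ref{prop:bilinear} for an individual level $q$. The arithmetic input is the following result, which goes back to Venkov and Pall. In this form it is due to Einsiedler, Lindenstrauss, Michel and Venkatesh \cite[Proposition 3.4]{ELMV}.

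\begin{lemma}\label{le:ELMV}
Let $\Phi$ be a non-degenerate integral ternary quadratic form and let $\phi=a_1x^2+a_2xy+a_3y^2$ be a non-degenerate integral binary quadratic form. Let $f^2$ be the largest square dividing $\gcd(a_1,a_2,a_3)$. Then the number of isometric embeddings of $(\Z^2,\phi)$ into $(\Z^3,\Phi)$, modulo the action of $\operatorname{SO}_\Phi(\Z)$, is
\[
\ll_{\Phi,\eps}f\max(|a_1|,|a_2|,|a_3|)^\eps.
\]
\end{lemma}

\begin{proposition}\label{prop:pairs}
Let $q$ be odd and square-free, let $D\ge1$ be coprime to $q$, and let $Z\ge3$. Then for $\Gamma=\Gamma_0(q)\cap\Gamma(4)$ we have
\[
\cE\bigl(D^{-1/2}S_D(q),Z\bigr)\ll(qDZ)^\eps\Bigl(D^{1/2}Z+\frac{DZ^2}q\Bigr).
\]
\end{proposition}

\begin{proof}
For $Y\ge1$ let $N(Y)$ be the number of $\Gamma$-orbits of pairs $(\gf_1,\gf_2)\in S_D(q)^2$ whose associated points in $\HH$ are at distance at most $\log Y$. We claim that
\begin{equation}\label{eq:NY}
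N(Y)\ll(qDY)^\eps\Bigl(D^{1/2}+\frac{DY}q\Bigr).
\end{equation}
This suffices. Indeed, by \eqref{eq:conv} the pairs with $Y/2<e^\rho\le Y$ contribute $\ll Z(\log Z)^2Y^{-1/2}N(Y)$ to $\cE$, and we sum this over the powers of two $1\le Y\le2Z^2$.

To prove \eqref{eq:NY}, we first pass to the full modular group. The $\SL_2(\Z)$-orbit of $(\gf_1,\gf_2)$ is the union of the $\Gamma$-orbits of $(\tau\cdot\gf_1,\tau\cdot\gf_2)$ over $\tau\in\Gamma\backslash\SL_2(\Z)$. If $\tau\cdot\gf_1\in S_D(q)$, then the bottom row of $\tau$ is a zero of the form of $\gf_1$ modulo every $p\mid q$. As $p\nmid D$, there are at most two such zeros in $\mathbb P^1(\Z/p\Z)$. The coset $\Gamma_0(q)\tau$ is determined by the class of the bottom row in $\mathbb P^1(\Z/q\Z)$. So each $\SL_2(\Z)$-orbit of pairs accounts for at most $48\cdot2^{\omega(q)}\ll q^\eps$ of the orbits counted by $N(Y)$, and it is enough to count $\SL_2(\Z)$-orbits.

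By \eqref{eq:distance} and \eqref{eq:congruence}, the integer $j=[\gf_1,\gf_2]$ satisfies
\begin{equation}\label{eq:j}
2D\le j\le2DY,\qquad j^2\equiv4D^2\pmod q,
\end{equation}
and $j=2D$ holds only if $\gf_1=\gf_2$.

\smallskip\noindent\emph{Diagonal.}
Every positive definite integral matrix of determinant $D$ is equivalent to one with $2|b|\le a\le c$. Then $3b^2\le D$ and $ac=D+b^2$. Hence there are $\ll D^{1/2+\eps}$ orbits with $j=2D$.

\smallskip\noindent\emph{Off-diagonal.}
Let $j>2D$. Take $\Phi$ to be the discriminant, viewed as a ternary form on the lattice of integral binary quadratic forms. The image of $\SL_2(\Z)$ has index $2$ in $\operatorname{SO}_\Phi(\Z)\cong\operatorname{PGL}_2(\Z)$. By \eqref{eq:polar}, the forms of $\gf_1$ and $\gf_2$ define an isometric embedding of
\[
\phi=-4(Dx^2+jxy+Dy^2),
\]
which is non-degenerate since $j>2D$. By Lemma \ref{le:ELMV}, the number of orbits with a given $j$ is $\ll fj^\eps$, where $f^2$ is the largest square dividing $\gcd(D,j)$.

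For a given $f$ with $f^2\mid D$ we have $\gcd(f,q)=1$. The conditions \eqref{eq:j} and $f^2\mid j$ therefore confine $j$ to at most $2^{\omega(q)}$ residue classes modulo $qf^2$. The number of off-diagonal orbits is thus
\[
\ll(qDY)^\eps\sum_{f^2\mid D}f\Bigl(\frac{DY}{qf^2}+1\Bigr)\ll(qDY)^{2\eps}\Bigl(\frac{DY}q+D^{1/2}\Bigr).
\]
As $\eps$ is arbitrary, this proves \eqref{eq:NY}.
\end{proof}

\section{Proof of Theorem \ref{thm:uniform}}

In this section $A\lessapprox B$ means that $|A|\ll_\delta X^\delta B$ for every $\delta>0$. With $\of$ and $\cW$ as in Section \ref{sec:para}, we apply Proposition \ref{prop:bilinear} to
\[
\cA_1=\Gamma\cdot\of,\qquad\cA_2=D^{-1/2}\cW,\qquad Z_0=\frac X{9q^2},\qquad Z_1=3q,\qquad Z_2=\frac{3q}{D^{1/2}}.
\]
We have $Z_0\ge X^{2\eta}/9$ and $D\le q^2$, so all three parameters are at least $3$ for large $X$. Their product is $XD^{-1/2}$. Since $\cA_1$ is a single free orbit, the sum in the proposition is
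\[
\Sigma:=\sum_{\gf\in\cW}K\bigl(\of,D^{-1/2}\gf\bigr).
\]

\subsection{Lower bound for the weighted count}
By Lemma \ref{le:orbits} and \eqref{eq:volume}, the main term $M$ in Proposition \ref{prop:bilinear} satisfies
\[
\frac Xq=\frac{XD^{-1/2}\cdot D^{1/2}}q\lessapprox M.
\]
We have $\cA_1\subset S_1(q)$ and $\cW\subset S_D(q)$. Proposition \ref{prop:pairs}, applied with the determinants $1$ and $D$, gives
\[
\cE(\cA_1,Z_1)\lessapprox Z_1+\frac{Z_1^2}q\ll q,\qquad\cE(\cA_2,Z_2)\lessapprox D^{1/2}Z_2+\frac{DZ_2^2}q\ll q.
\]
The error term is therefore
\[
\lessapprox qZ_0^{3/4}\ll\frac Xq\,Z_0^{-1/4}\ll\frac{X^{1-\eta/2}}q.
\]
For large $X$ this is at most $M/2$, and we conclude that
\begin{equation}\label{eq:lower}
X/q\lessapprox\Sigma.
\end{equation}

\subsection{Removing the weight}
Suppose that $\gf\in\cW$ contributes to $\Sigma$. Put $\ell=\frac12[\of,\gf]$ and $\rho=\rho(\of,D^{-1/2}\gf)$. By \eqref{eq:distance} and the support condition in \eqref{eq:conv},
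\[
\ell=D^{1/2}\cosh\rho\le D^{1/2}e^\rho\le X.
\]
By \eqref{eq:conv}, the weight of $\gf$ is $\lessapprox(XD^{-1/2}e^{-\rho})^{1/2}\le(X/\ell)^{1/2}$. By Lemma \ref{le:squares} we have $\ell\in\cL$, and each $\ell$ occurs $\lessapprox1$ times. Hence
\[
\Sigma\lessapprox X^{1/2}\sum_{\ell\in\cL}\ell^{-1/2}.
\]

Let $L=\#\cL$. The set $\cL$ meets at most $2^{\omega(q)}$ residue classes modulo $q$. Within one class, its $(j+1)$-th smallest element exceeds $jq$. Therefore
\[
\sum_{\ell\in\cL}\ell^{-1/2}\le2^{\omega(q)}\Bigl(1+\sum_{1\le j\le L}(jq)^{-1/2}\Bigr)\lessapprox1+(L/q)^{1/2}.
\]
Together with \eqref{eq:lower}, this gives
\[
X^{1/2}/q\lessapprox1+(L/q)^{1/2}.
\]
The left-hand side is at least $X^\eta$, so for large $X$ the term $1$ may be dropped. Squaring, we obtain $X/q\lessapprox L$, which proves the theorem. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Translating $\cH$ changes $B_{\cH}(x)$ by $O(1)$. Also $B_{2\cH}(2x)\ge B_{\cH}(x)$, where $2\cH=\{2h:h\in\cH\}$, because $\cB$ is closed under doubling. We may therefore assume that
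\[
\cH=\{-g,0,h\},
\]
where $g$ and $h$ are positive and not both even. Define
\[
(\kappa,u_1,u_2):=\begin{cases}(1,h,1)&\text{if $h$ is odd},\\(2,h,2)&\text{if }h\equiv2\pmod4,\\(1,h/2,2)&\text{if }h\equiv0\pmod4.\end{cases}
\]
In each case $u_1u_2=\kappa h$ and $u_1\equiv u_2\pmod2$. Fix $0<\eta<1/2$, let $x$ be large, and define $P$ and $X$ by
\[
x=P^{6+3\eta},\qquad X=P^{4+\eta}.
\]

\subsection{Construction of the triples}
Consider the pairs of distinct primes $p_1,p_2\equiv1\pmod4$ with
\[
P\le u_jp_j\le(1+h^{-1/2})P\qquad(j=1,2).
\]
By the prime number theorem modulo $4$ there are $\gg P^2(\log P)^{-2}$ such pairs. To each pair we attach the integers
\[
q=p_1p_2,\qquad y=\frac{u_1p_1-u_2p_2}2,\qquad y'=\frac{u_1p_1+u_2p_2}2,\qquad D=\kappa gq-y^2.
\]
Note that $y'^2-y^2=\kappa hq$.

We check the hypotheses of Theorem \ref{thm:uniform} for large $P$.
\begin{itemize}
\item We have $q\asymp P^2$, and so $q\le P^{2+\eta(1-\eta)/10}=X^{1/2-\eta/10}$.
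\item We have $\kappa q\ge P^2/h$ and $y^2\le P^2/(4h)$, and so $1\le D\le2gq\le q^2$.
\item The primes $p_1,p_2$ are distinct and do not divide $u_1u_2$, so $\gcd(y,q)=1$. Since $D\equiv-y^2\pmod q$ and $-1$ is a square modulo $q$, the number $D$ is coprime to $q$ and a square modulo $q$.
\item If $\kappa=2$, then $g$ is odd and $y=(h/2)p_1-p_2$ is even, so $D\equiv2\pmod4$.
\end{itemize}

We apply Theorem \ref{thm:uniform} with $\eta/10$ in place of both $\eta$ and $\eps$. It gives $\gg P^{2+\eta/2}$ positive integers $\ell\le X$ with $\ell^2-D=\kappa qm$ and $m\in\cB$. They lie in four residue classes modulo $q$, so only $O(P^2)$ of them are less than $P^4$, and we discard those. In total we are left with
\begin{equation}\label{eq:count}
\gg P^{4+\eta/2}(\log P)^{-2}
\end{equation}
choices of $(p_1,p_2,\ell)$.

For each choice put $n=m+g$. Then $n-g\in\cB$, and
\begin{equation}\label{eq:identity}
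\kappa qn=\ell^2+y^2,\qquad\kappa q(n+h)=\ell^2+y'^2.
\end{equation}
Since $\kappa q\in\cB$, it follows from \eqref{eq:cancel} that $n$ and $n+h$ also lie in $\cB$. By \eqref{eq:identity} and $P^4\le\ell\le X$ we have
\begin{equation}\label{eq:size}
P^6\ll n\ll P^{6+2\eta}.
\end{equation}
In particular, for large $P$ the integer $n$ is counted by $B_{\cH}(x)$.

\subsection{Multiplicities}
It remains to show that few choices lead to the same $n$. If a prime $p\mid\kappa q$ divides the norm of a Gaussian integer, then that integer is divisible by a Gaussian prime of norm $p$. As $\kappa q$ is square-free, \eqref{eq:identity} allows us to fix, for each $(p_1,p_2,\ell)$, factorisations in $\Z[i]$
\[
\ell+iy=\alpha z,\qquad\ell+iy'=\alpha'z',
\]
with
\[
|\alpha|^2=|\alpha'|^2=\kappa q,\qquad|z|^2=n,\qquad|z'|^2=n+h.
\]
We claim that $(z,z')$ determines $(p_1,p_2,\ell)$.

Put $\zeta=\alpha/\alpha'$. Since $\alpha z-\alpha'z'=-iu_2p_2$, we have
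\begin{equation}\label{eq:ratio}
|\zeta z-z'|^2=\frac{u_2^2\,p_2}{\kappa\,p_1}\ll1.
\end{equation}
Suppose that a second choice, with ratio $\tilde\zeta=\tilde\alpha/\tilde\alpha'$, gives the same pair $(z,z')$. By \eqref{eq:ratio} and \eqref{eq:size},
\[
|\zeta-\tilde\zeta|\ll|z|^{-1}\ll P^{-3}.
\]
On the other hand, if $\zeta\neq\tilde\zeta$, then
\[
|\zeta-\tilde\zeta|=\frac{|\alpha\tilde\alpha'-\tilde\alpha\alpha'|}{|\alpha'\tilde\alpha'|}\ge\frac1{|\alpha'\tilde\alpha'|}\gg P^{-2}.
\]
Thus $\zeta=\tilde\zeta$ for large $P$, and by \eqref{eq:ratio} the two choices have the same value of $p_2/p_1$. This fraction is in lowest terms, so they have the same $p_1$ and $p_2$. By \eqref{eq:identity} they then have the same $\ell$, which proves the claim.

Each $n$ therefore arises from at most $r(n)r(n+h)\ll P^{\eta/4}$ choices. Comparing this with \eqref{eq:count}, we find for large $x$ that
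\[
B_{\cH}(x)\ge P^4=x^{4/(6+3\eta)}\ge x^{2/3-\eta}.
\]
Since $\eta$ can be taken arbitrarily small, Theorem \ref{thm:main} follows. \qed

\end{document}
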